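\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Weil}{R}
\newcommand{\kk}{\mathbf k}
\newcommand{\kb}{\overline{\mathbf k}}
\newcommand{\KK}{\mathbf K}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathbf N}
\newcommand{\EE}{\mathbf E}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ab}{\overline{\mathcal A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
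\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{Notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[Products of del Pezzo surfaces]{Birational classification of products\\ of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14E05, 14E08, 14F22, 14J26, 12G05}

\begin{document}

\begin{abstract}
We consider Zariski's cancellation problem for finite products of conics and del Pezzo surfaces of degree at least 5 over a field of characteristic zero. Two such products of the same dimension are stably birational exactly when their Amitsur groups agree over all finite extensions. We prove that they then become birational after multiplication by $\PP^2$, whatever the number of factors. They are already birational, except possibly when each of them has two factors of index 6 with different quadratic fields and different cubic fields. In particular, we obtain the birational classification of arbitrary products of twisted forms of $\PP^1$, $\PP^2$ and $\PP^1\times\PP^1$. This extends theorems of J.~Koll\'ar and A.~Hogadi.
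\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Birational and stably birational classifications}

Throughout, $\kk$ is a field of characteristic zero, and $\sim$ denotes birational equivalence. Zariski's problem asks when two stably birational varieties of the same dimension are birational. This is not always so. A.~Beauville, J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc and P.~Swinnerton-Dyer \cite{BCSS} found stably rational irrational surfaces with $K^2=4$, and Yu.~Tschinkel and Zh.~Zhang \cite{TZ} recently obtained further examples among quartic del Pezzo surfaces. In degree at least 5, on the other hand, the birational type of a surface is governed by Brauer classes. For Severi--Brauer surfaces this goes back to S.~Amitsur \cite{Amitsur}. Degree 8 was treated by A.~Trepalin \cite{Trepalin}, and degree 6 by E.~Kurz and E.~Yasinsky \cite{KY}. See also the categorical approach of A.~Elagin, J.~Schneider and E.~Shinder \cite{ESS}.

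These results do not decide the problem for products, because the birational type of a product does not determine those of its factors. For example, $C\times C\sim C\times\PP^1$ for every conic~$C$. The closest earlier result is the following one, due to J.~Koll\'ar and A.~Hogadi.

\begin{thm}[\cite{KollarConics,Hogadi}]\label{thm: KH}
Let $P_1,\ldots,P_r$ and $Q_1,\ldots,Q_r$ be either all conics or all Severi--Brauer surfaces. Then $\prod P_i\sim\prod Q_i$ if and only if the two collections generate the same subgroup of $\Br(\kk)$.
\end{thm}

Koll\'ar conjectures that the same holds for equidimensional products of arbitrary Severi--Brauer varieties \cite[Conjecture 4]{KollarSB}. For all these varieties the Galois group acts trivially on the Picard lattice. We treat the surfaces on which it does not.

\begin{mydef}
A \emph{del Pezzo product} is a finite product of smooth conics and del Pezzo surfaces of degree at least 5.
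\end{mydef}

The \emph{Amitsur group} of a smooth projective geometrically integral variety $X$ is
\[
\Am(X)=\ker\big(\Br(\kk)\to\Br(\kk(X))\big),
\]
and the \emph{index} of $X$ is the greatest common divisor of the degrees of its closed points.

\begin{maintheorem}\label{thm: A}
Let $X$ and $Y$ be del Pezzo products of the same dimension. Assume that at most one factor of $Y$ has index $6$. Then the following conditions are equivalent.
\begin{enumerate}
\item $X$ and $Y$ are birational.
\item $X$ and $Y$ are stably birational.
\item There exist rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$.
\item $\Am(X_\EE)=\Am(Y_\EE)$ for every finite extension $\EE/\kk$.
\end{enumerate}
\end{maintheorem}

The index of a surface $S$ divides $K_S^2$ and is a birational invariant. So a factor of index 6 is a minimal sextic surface, and the assumption is automatic if there is no such factor.

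\begin{cor}
Stably birational products of twisted forms of $\PP^1$, $\PP^2$ and $\PP^1\times\PP^1$ are birational as soon as they have the same dimension. In particular, this holds for products of smooth quadrics of dimensions $1$ and $2$.
\end{cor}

The examples of \cite{BCSS,TZ} show that Theorem~\ref{thm: A} fails if degree 4 is allowed.

\subsection{Factors of index 6}

A sextic surface of index 6 carries two non-trivial Brauer classes: one of order 3, defined over a quadratic field, and one of order 2, defined over a cubic field (see Section~\ref{subsec: sextics}). With several such factors, the same classes can be distributed among the factors in different ways. The usual argument with generic points shows that stably birational del Pezzo products of dimension $n$ become birational after multiplication by $\PP^n$. We show that the number of extra variables does not grow with~$n$.

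\begin{maintheorem}\label{thm: B}
Let $X$ and $Y$ be arbitrary del Pezzo products of the same dimension. Then each of the conditions {\rm(2)--(4)} of Theorem~\ref{thm: A} is equivalent to
\[
X\times\PP^2\sim Y\times\PP^2.
\]
\end{maintheorem}

The two extra variables can only be needed if both kinds of fields vary.

\begin{maintheorem}\label{thm: C}
Let $X$ and $Y$ be stably birational del Pezzo products of the same dimension. If the factors of index $6$ of $Y$ all have the same quadratic field, or all have the same cubic field, then $X\sim Y$.
\end{maintheorem}

\begin{rem}
One case of Zariski's problem for del Pezzo products is therefore not settled here. It is the case where each of $X$ and $Y$ has two factors of index 6 that differ both in their quadratic and in their cubic fields. It first occurs in dimension 4, see Example~\ref{ex: open}.
\end{rem}

Our birational maps change one factor at a time, over the function field of the remaining factors. This device is taken from \cite{KollarConics,Hogadi}. There the choice of a factor is a matter of linear algebra in $\Br(\kk)$. Here the Brauer classes live over different fields, and they can be related by restrictions, corestrictions and conjugations. We assemble them into a single module over the Hecke algebra which T.~Yoshida \cite{Yoshida} used to describe cohomological Mackey functors. We then show that, at each prime, a non-trivial factor generates a module with a unique simple quotient. This makes an exchange argument possible.

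Section~\ref{sec: prelim} collects what we need about a single surface. The module is constructed in Section~\ref{sec: module}. Theorems~\ref{thm: A} and~\ref{thm: B} are proved in Section~\ref{sec: maps}, and Theorem~\ref{thm: C} in Section~\ref{sec: six}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Amitsur groups}

Put $\Gamma_\EE=\Gal(\kb/\EE)$ for a finite extension $\EE/\kk$. Let $X$ be smooth, projective and geometrically integral. The exact sequence
\begin{equation}\label{eq: four term}
1\to\kb^*\to\kb(X)^*\to\Div(X_{\kb})\to\Pic(X_{\kb})\to 0
\end{equation}
gives a double connecting homomorphism $\partial\colon\Pic(X_{\kb})^{\Gamma_\EE}\to\Br(\EE)$. Its image is $\Am(X_\EE)$, see \cite[Section 5]{CTKM}. It commutes with pull-backs and field extensions, and it vanishes on the canonical class. We will use two standard properties.
\begin{itemize}
\item If there is a rational map $X\dashrightarrow Y$, then $\Am(Y_\EE)\subseteq\Am(X_\EE)$. Indeed, $\Br(Y_\EE)$ injects into $\Br(\EE(Y))$.
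\item If $X$ and $Y$ are geometrically rational, then $\Am((X\times Y)_\EE)=\Am(X_\EE)+\Am(Y_\EE)$. Indeed, the geometric Picard group of the product is the direct sum of those of the factors.
\end{itemize}
The first property and the Lang--Nishimura lemma give the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ of Theorem~\ref{thm: A}, with no assumption on indices.

\subsection{Standard factors}

\begin{mydef}
A variety is \emph{standard} if it is a conic, a Severi--Brauer surface, the Weil restriction $\Weil_{\KK/\kk}C$ of a conic over a quadratic field extension, or a sextic del Pezzo surface of Picard rank 1. In particular, $\PP^1$ and $\PP^2$ are standard.
\end{mydef}

\begin{lem}\label{lem: standard}
A del Pezzo surface of degree at least $5$ is birational to a standard surface or to a product of two conics.
\end{lem}
\begin{proof}
We may assume that the surface is minimal. This excludes degree 7 and the blow-up of $\PP^2$ at a point. In degree 5 the surface is rational \cite{SD,Manin}, and in degree 9 it is standard. A form of $\PP^1\times\PP^1$ is a product of conics or a Weil restriction \cite[Lemma 7.3]{SV}. In degree 6, a group acting intransitively on the hexagon of lines preserves either a triple of disjoint lines or a pair of opposite lines. So by minimality the Galois action is transitive, and the Picard rank is 1.
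\end{proof}

For a conic or a Severi--Brauer surface, $\partial$ sends a generator of the Picard group to the Brauer class of the variety, up to sign. For $\Weil_{\KK/\kk}C$, the two rulings form a basis of the Picard group. Their images in $\Br(\KK)$ are the classes of $C$ and of its conjugate.

\subsection{Sextic surfaces}\label{subsec: sextics}

Let $S$ be a sextic del Pezzo surface of Picard rank 1. Over $\kb$ it has two contractions to $\PP^2$, with hyperplane classes $h,h'$, and three conic bundles, with fibre classes $c_1,c_2,c_3$. One has
\begin{equation}\label{eq: relation}
h+h'=c_1+c_2+c_3=-K_S.
\end{equation}
Let $\KK$ and $\LL$ be the fields of definition of $h$ and $c_1$. We call them the \emph{quadratic field} and the \emph{cubic field} of $S$; they are well defined up to isomorphism. Let $\NN$ be the normal closure of $\LL$, and put
\[
\alpha=\partial(h)\in\Br(\KK),\qquad \beta=\partial(c_1)\in\Br(\LL).
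\]

\begin{thm}[{\cite[Section 4]{CTKM}, \cite[Sections 2--3]{Blunk}}]\label{thm: existence}
Let $\KK$ and $\LL$ be field extensions of $\kk$ of degrees $2$ and $3$. A pair $(\alpha,\beta)\in\Br(\KK)\times\Br(\LL)$ comes from a sextic surface with these fields if and only if both classes have trivial corestriction to $\kk$ and both are split by $\KK\LL$.
\end{thm}

In particular $3\alpha=0$ and $2\beta=0$. Note that the conditions on $\alpha$ and on $\beta$ are independent of each other, and that each defines a subgroup.

\begin{thm}[{\cite[Section 1.1]{KY}}]\label{thm: KY}
Two sextic del Pezzo surfaces $S$ and $S'$ of Picard rank $1$ over a perfect field are birational if and only if both of the following hold.
\begin{enumerate}
\item Either $\Am(S_\KK)$ and $\Am(S'_{\KK'})$ vanish, or $\KK=\KK'$ and $\Am(S_\KK)=\Am(S'_\KK)$.
\item Either $\Am(S_\NN)$ and $\Am(S'_{\NN'})$ vanish, or $\NN=\NN'$ and $\Am(S_\NN)=\Am(S'_\NN)$.
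\end{enumerate}
\end{thm}

\begin{lem}\label{lem: sextic}
Let $Q$ be the permutation module with basis $h,h',c_1,c_2,c_3$.
\begin{enumerate}
\item The natural map $Q\to\Pic(S_{\kb})$ is a split surjection of Galois modules.
\item If $\alpha=0$, then $\Am(S_\KK)=0$. If $\beta=0$, then $\Am(S_\NN)=0$.
\item If $\alpha=0$ and $\beta=0$, then $S$ is rational.
\item If $\alpha\ne0$ and $\beta\ne0$, then $S$ has index $6$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The classes $h$ and $h-c_i$ form a basis of the Picard group. So the map is surjective, and its kernel is generated by $c_1+c_2+c_3-h-h'$. The augmentation $Q\to\ZZ$ is invariant and takes the value 1 on this generator, which gives a splitting.

(2) By (1), invariant divisor classes lift to invariant elements of $Q$. Hence $\Pic(S_{\kb})^{\Gamma_\KK}$ is generated by $h$ and $K_S$, and $\Am(S_\KK)=\langle\alpha\rangle$. Likewise $\Pic(S_{\kb})^{\Gamma_\NN}$ is generated by the $c_i$, together with $h$ if $\KK\subset\NN$. The $\partial(c_i)$ are conjugates of $\beta_\NN$. If $\KK\subset\NN$, then $\alpha_\NN=0$ by Theorem~\ref{thm: existence}.

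(3) The complement of the hexagon is a torsor under a two-dimensional torus $T$. Untwisting by this torsor gives a sextic surface $S_0\supset T$ of Picard rank 1. It has a rational point, so it is rational \cite{Manin} and its Amitsur groups vanish. By (2) and Theorem~\ref{thm: KY}, we have $S\sim S_0$.

(4) The residue field of a closed point of degree $d$ splits both classes, so $d\alpha=0$ and $d\beta=0$. Thus 6 divides the index, which in turn divides $K_S^2=6$.
\end{proof}

\begin{mydef}
A sextic surface $S$ of Picard rank 1 is \emph{mixed} if $\alpha\ne0$ and $\beta\neq 0$. Its \emph{parts} $S_{(3)}$ and $S_{(2)}$ are sextic surfaces with the same fields and with classes $(\alpha,0)$ and $(0,\beta)$. They exist by Theorem~\ref{thm: existence}.

A standard variety is \emph{primary} if it has exactly one non-zero class. That is, it is a non-trivial conic, the Weil restriction of one, a non-trivial Severi--Brauer surface, or a sextic surface for which exactly one of $\alpha,\beta$ is non-zero. A primary variety is its own unique part.
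\end{mydef}

A standard variety which is neither mixed nor primary is rational, and has no parts.

\section{The Amitsur module}\label{sec: module}

\subsection{Construction}

Fix a finite Galois extension $\FF/\kk$ with group $G$. From now on we consider only standard varieties on whose Picard lattices $\Gamma_\FF$ acts trivially, and products of these. Passing to another sextic surface with the same fields preserves this condition. Put
\[
P=\bigoplus_{H\subseteq G}\ZZ[G/H],\qquad R=\End_G(P),\qquad
\B=\mathrm H^2\big(\kk,\Hom(P,\kb^*)\big)=\bigoplus_{H\subseteq G}\Br(\FF^H),
\]
where $H$ runs over all subgroups and the last equality is Shapiro's lemma. The ring $R$ acts on $\B$ on the right, by precomposition. Applying the exact functor $\Hom(P,-)$ to \eqref{eq: four term}, we get a homomorphism of right $R$-modules
\[
\partial\colon\Hom_G\big(P,\Pic(X_{\kb})\big)\to\B.
\]
It is the direct sum of the maps $\partial$ over the fields $\FF^H$.

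\begin{mydef}
The \emph{Amitsur module} of $X$ is the image $\A(X)=\bigoplus_H\Am(X_{\FF^H})$ of this homomorphism.
\end{mydef}

It is a finite $R$-submodule of $\B$, and $\A(X\times Y)=\A(X)+\A(Y)$. It is zero if $X$ is rational.

\subsection{The module of a standard variety}

Let $p$ be a prime. Over any coefficient ring, the homomorphisms between two transitive permutation modules have a basis indexed by double cosets. Hence $R_p=R/pR$ equals $\End_G(P/pP)$. Let $e\in R_p$ be a projector onto an indecomposable summand $M$ of $P/pP$. The ring $eR_pe=\End_G(M)$ is local, so $eR_p$ has a unique maximal submodule. We denote the simple quotient by $\Sigma_M$. One has $\Sigma_M\simeq\Sigma_{M'}$ if and only if $M\simeq M'$. For these facts on idempotents, see \cite[\S21]{Lam}.

To a primary variety we attach a prime $p$, a field $\FF^H$, a non-zero class $\gamma\in\Br(\FF^H)$ of order $p$, and a summand $M$ of $\GF_p[G/H]$, as in the table. We call $M$ its \emph{type}.

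\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|l|}
\hline
Variety & $p$ & $\FF^H$ & $\gamma$ & $M$\\ \hline
conic $C$ & 2 & $\kk$ & $[C]$ & $\GF_2$\\
$\Weil_{\KK/\kk}C$ & 2 & $\KK$ & $[C]$ & $\GF_2[G/H]$\\
sextic with $\alpha=0$ & 2 & $\LL$ & $\beta$ & $\ker(\GF_2[G/H]\to\GF_2)$\\
Severi--Brauer surface $S$ & 3 & $\kk$ & $[S]$ & $\GF_3$\\
sextic with $\beta=0$ & 3 & $\KK$ & $\alpha$ & $\ker(\GF_3[G/H]\to\GF_3)$\\ \hline
\end{tabular}
\end{center}

\smallskip
The module in the second row is indecomposable but not simple, and the other four are simple. Modules from different rows are not isomorphic. Moreover, the kernel of the action of $G$ on $M$ determines the normal closure of $\FF^H$. So the type determines the row, the dimension of the variety, and the field up to isomorphism.

\begin{prop}\label{prop: local}
Let $V$ be primary of type $M$, and let $e\in R_p$ be the natural projector onto $M$. Then $\A(V)=\gamma R$ and $\gamma e=\gamma$. In particular, $\A(V)$ has a unique maximal submodule, with quotient $\Sigma_M$. If $S$ is mixed, then $\A(S)=\A(S_{(2)})\oplus\A(S_{(3)})$.
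\end{prop}
\begin{proof}
We view an $H$-invariant divisor class $x$ as the homomorphism from $P$ to the Picard lattice which sends the coset $H$ to $x$ and vanishes on the other summands. Every homomorphism from $P$ that factors through $x|_{\ZZ[G/H]}$ belongs to $xR$.

If $V$ is not a sextic surface, its Picard lattice is $\ZZ[G/H]$. Thus $\A(V)=\gamma R$. Here $e$ is the reduction of the projection $\varepsilon\in R$ onto $\ZZ[G/H]$, so $\gamma e=\gamma$.

For any standard sextic surface $S$, every homomorphism $P\to\Pic(S_{\kb})$ lifts to $Q$, by Lemma~\ref{lem: sextic}(1). Hence $\A(S)=\alpha R+\beta R$. This gives the assertion about mixed surfaces, and the equality $\A(V)=\gamma R$ for primary sextic surfaces. Let $\nu\in R$ send every coset in $G/H$ to the sum of all cosets, and vanish on the other summands. In both sextic rows, $e$ is the reduction of $\varepsilon+\nu$ modulo $p$. By \eqref{eq: relation} we have $\gamma\nu=\partial(-K_V)=0$, so $\gamma e=\gamma$.

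In all cases, $\A(V)$ is therefore a non-zero quotient of $eR_p$.
\end{proof}

\begin{prop}\label{prop: single}
If $V$ and $V'$ are standard varieties of the same dimension with $\A(V)=\A(V')$, then $V\sim V'$.
\end{prop}
\begin{proof}
If the module is zero, both varieties are rational. Otherwise, apply Proposition~\ref{prop: local} to its $2$-primary and $3$-primary components. We find that the parts of $V$ and of $V'$ have the same types. So one of the following cases occurs.

If $V$ and $V'$ are conics, they have the same Brauer class, and are isomorphic. If they are Severi--Brauer surfaces, they are isomorphic or opposite. Opposite surfaces are related by the quadratic transformation centred at a point of degree 3.

Suppose that $V=\Weil_{\KK/\kk}C$ and $V'=\Weil_{\KK/\kk}C'$, and let $\sigma$ generate $\Gal(\KK/\kk)$. Then $\langle\gamma,\sigma\gamma\rangle=\langle\gamma',\sigma\gamma'\rangle$ in $\Br(\KK)$. If this group has order 2, then $\gamma'=\gamma$. If it has order 4, then $\gamma'$ is not $\sigma$-invariant, so it equals $\gamma$ or $\sigma\gamma$. Thus $C'$ is isomorphic to $C$ or to its conjugate, and $V\simeq V'$.

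Finally, let $V$ and $V'$ be sextic surfaces. If the $3$-primary component of the module is zero, condition (1) of Theorem~\ref{thm: KY} holds by Lemma~\ref{lem: sextic}(2). If it is non-zero, the equality of types gives $\KK=\KK'$, and then $\Am(V_\KK)=\Am(V'_\KK)$ by assumption. Condition (2) follows in the same way from the $2$-primary component.
\end{proof}

\subsection{Changing one factor}

All our birational maps are compositions of the following ones.

\begin{prop}\label{prop: replace}
Let $V$ and $V'$ be standard varieties of the same dimension, and let $Z$ be a product of standard varieties. If $\A(V\times Z)=\A(V'\times Z)$, then $V\times Z\sim V'\times Z$.
\end{prop}
\begin{proof}
Put $\kk'=\kk(Z)$. Since $\kk$ is algebraically closed in $\kk'$, the algebra $\FF\otimes\kk'$ is a Galois field extension of $\kk'$ with group $G$. The varieties $V$ and $V'$ remain standard over $\kk'$, with the same Picard lattices. Let $\B'$ be the analogue of $\B$ over $\kk'$. The restriction $\B\to\B'$ has kernel $\A(Z)$, by the definition of Amitsur groups. It maps $\A(V)$ onto $\A(V_{\kk'})$ and $\A(V')$ onto $\A(V'_{\kk'})$. Hence $\A(V_{\kk'})=\A(V'_{\kk'})$. By Proposition~\ref{prop: single} over $\kk'$, the generic fibres of the two projections to $Z$ are birational.
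\end{proof}

\begin{cor}\label{cor: split}
If $S$ is mixed, then $S\times\PP^2\sim S_{(3)}\times S_{(2)}$.
\end{cor}
\begin{proof}
Replace $\PP^2$ by $S_{(2)}$, and then replace $S$ by $S_{(3)}$.
\end{proof}

\section{Birational maps between products}\label{sec: maps}

\subsection{Reduced products}

\begin{Notation}\label{not: setup}
Let $X$ and $Y$ be del Pezzo products of dimension $n$ satisfying condition (4) of Theorem~\ref{thm: A}. By Lemma~\ref{lem: standard}, we may assume that their factors are standard. By Lemma~\ref{lem: sextic}(4), the mixed factors are then among the original factors of index 6. Choose $\FF$ so that $\Gamma_\FF$ acts trivially on all Picard lattices, and put $\A=\A(X)=\A(Y)$.

Let $\Ab$ be the quotient of $\A$ by the intersection of its maximal submodules. It is semisimple, and submodules generate $\A$ if and only if their images generate $\Ab$. For a primary variety $V$ with $\A(V)\subseteq\A$, let $\overline V$ be the image of $\A(V)$ in $\Ab$. By Proposition~\ref{prop: local}, either $\overline V=0$, or $\overline V\simeq\Sigma_M$, where $M$ is the type of $V$.
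\end{Notation}

\begin{mydef}
A product $Z$ of primary and mixed varieties is \emph{reduced} if $\A(Z)=\A$ and
\begin{equation}\label{eq: basis}
\Ab=\bigoplus_U\overline U\quad\text{with all }\overline U\ne0,
\end{equation}
where $U$ runs over the parts of the factors of $Z$. We write $m(Z)$ for the number of mixed factors. For $d\geqslant\dim Z$ we put $Z[d]=Z\times\PP^{d-\dim Z}$.
\end{mydef}

The factors of a reduced product are pairwise non-isomorphic. The types of its parts, with multiplicities, depend only on $\Ab$. So the sum $w$ of the dimensions of the parts is the same for all reduced products, and
\begin{equation}\label{eq: dimension}
\dim Z=w-2m(Z).
\end{equation}

To \emph{delete} a part means the following. If it belongs to a mixed factor, we replace that factor by its other part. If it is a primary factor, we replace it by the projective space of the same dimension. By Proposition~\ref{prop: replace}, deletion preserves the birational type whenever the remaining parts still generate $\Ab$.

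\begin{lem}\label{lem: reduce}
There are reduced products $Z$ and $W$ with $X\sim Z[n]$ and $Y\sim W[n]$, whose mixed factors are among those of $X$ and $Y$ respectively.
\end{lem}
\begin{proof}
The images of the parts of $X$ are simple or zero, and they generate $\Ab$. So $\Ab$ is the direct sum of some of the non-zero ones. Delete the other parts one at a time. The same applies to $Y$.
\end{proof}

Let $Z$ be reduced, let $U$ be one of its parts, and let $V$ be primary with $\A(V)\subseteq\A$. We say that $V$ \emph{involves} $U$ if the projection $\overline V\to\overline U$ given by \eqref{eq: basis} is non-zero. This projection is then an isomorphism. So $U$ and $V$ have the same type and dimension, and \eqref{eq: basis} remains a direct sum decomposition when $\overline U$ is replaced by $\overline V$.

\subsection{Exchange of factors}

In this subsection $Z$ and $W$ are arbitrary reduced products. Since the parts of $W$ are independent in $\Ab$, we have the following observation.

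\begin{itemize}
\item[$(*)$] Let $V$ be a part of a factor of $W$ which is not a factor of $Z$. Then $V$ involves a part of a factor of $Z$ which is not a factor of $W$.
\end{itemize}

\begin{lem}\label{lem: primary}
If every mixed factor of $W$ is a factor of $Z$, then $Z[\dim W]\sim W$.
\end{lem}
\begin{proof}
By \eqref{eq: dimension}, we have $\dim W-\dim Z=2(m(Z)-m(W))$. So Corollary~\ref{cor: split} allows us to replace each mixed factor of $Z$ that does not occur in $W$ by its two parts. We may thus assume that $Z$ and $W$ have the same mixed factors.

Let $V$ be a factor of $W$ that does not occur in $Z$; it is primary. By $(*)$ it involves a primary factor $U$ of $Z$ that does not occur in $W$. Replacing $U$ by $V$ gives a reduced product, which is birational to $Z$ by Proposition~\ref{prop: replace} and shares one more factor with $W$. After finitely many steps every factor of $W$ occurs in $Z$. Then $Z\simeq W$ by \eqref{eq: basis}.
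\end{proof}

The next lemma brings in a mixed factor without using any extra variables.

\begin{lem}\label{lem: insert}
Let $S$ be a mixed factor of $W$ that does not occur in $Z$. Suppose that a part of $S$ involves a primary factor of $Z$. Then there is a reduced product $Z'$ such that:
\begin{enumerate}
\item $m(Z')\geqslant m(Z)$ and $Z\sim Z'[\dim Z]$;
\item $S$ and all common mixed factors of $Z$ and $W$ occur in $Z'$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\{p,q\}=\{2,3\}$, where $S_{(p)}$ involves the primary factor $U$. By $(*)$, the other part $S_{(q)}$ involves a part $U'$ of a factor of $Z$ that does not occur in $W$. The modules $\overline U$ and $\overline{U'}$ lie in different primary components of $\Ab$. So \eqref{eq: basis} remains a direct sum decomposition after they are replaced by $\overline{S_{(p)}}$ and $\overline{S_{(q)}}$.

As $\dim U=2$, Proposition~\ref{prop: replace} allows us to replace $U$ by $S$. We may then delete $U'$. If $U'$ was a part of a mixed factor, the result is a reduced product $Z'$ with $m(Z')=m(Z)$. Otherwise it is $Z'\times\PP^2$, where $Z'$ is reduced and $m(Z')=m(Z)+1$.
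\end{proof}

\begin{rem}\label{rem: stuck}
Let $\Ab_p(Z)$ be the sum of the $\overline{S_{(p)}}$ over the mixed factors $S$ of $Z$. It has length $m(Z)$. If Lemma~\ref{lem: insert} applies to no mixed factor of $W$, then $\Ab_p(W)\subseteq\Ab_p(Z)$ for $p=2,3$. In particular, $m(W)\leqslant m(Z)$ in this case.
\end{rem}

\begin{prop}\label{prop: spare}
If $\dim Z\leqslant d$ and $\dim W\leqslant d-2$, then $Z[d]\sim W[d]$.
\end{prop}
\begin{proof}
We use induction on the number of mixed factors of $W$ missing from $Z$. If none is missing, Lemma~\ref{lem: primary} applies. If Lemma~\ref{lem: insert} applies to a missing factor, we replace $Z$ by $Z'$ and conclude by induction.

In the remaining case, Remark~\ref{rem: stuck} and \eqref{eq: dimension} give $\dim Z\leqslant\dim W\leqslant d-2$. Let $S$ be a missing factor. By $(*)$, the part $S_{(3)}$ involves $S'_{(3)}$ for some mixed factor $S'$ of $Z$ that does not occur in $W$. Let $Z_1$ be obtained from $Z$ by replacing $S'$ with its two parts. Then $Z_1$ is reduced, $\dim Z_1\leqslant d$, and $Z[d]\sim Z_1[d]$ by Corollary~\ref{cor: split}. Now $S_{(3)}$ involves a primary factor of $Z_1$. Applying Lemma~\ref{lem: insert} to $Z_1$, we obtain a reduced product of dimension at most $d$ with fewer missing factors, and again conclude by induction.
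\end{proof}

\begin{prop}\label{prop: neighbours}
If $m(Z)=m(W)$ and at most one mixed factor of $W$ is missing from $Z$, then $Z\sim W$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem: primary}, we may assume that exactly one mixed factor $S$ is missing. If Lemma~\ref{lem: insert} applies to $S$, then $Z\sim Z'[\dim W]\sim W$ by Lemma~\ref{lem: primary}.

Otherwise, let $S'$ be the unique mixed factor of $Z$ that does not occur in $W$. By $(*)$, the part $S_{(p)}$ involves $S'_{(p)}$ for both $p=2$ and $p=3$. Replacing $S'$ by $S$ therefore gives a reduced product. It is birational to $Z$ by Proposition~\ref{prop: replace}, and to $W$ by Lemma~\ref{lem: primary}.
\end{proof}

\subsection{Proofs of the first two theorems}

In both theorems it remains to construct a birational map under condition (4). We use Notation~\ref{not: setup}, and take $Z$ and $W$ from Lemma~\ref{lem: reduce}.

\begin{proof}[Proof of Theorem~\ref{thm: B}]
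Apply Proposition~\ref{prop: spare} with $d=n+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
If $m(Z)\ne m(W)$, then by \eqref{eq: dimension} one of $Z,W$ has dimension at most $n-2$. So $X\sim Y$ by Proposition~\ref{prop: spare}. Otherwise $m(Z)=m(W)\leqslant1$, and Proposition~\ref{prop: neighbours} applies.
\end{proof}

\section{Products with several factors of index 6}\label{sec: six}

\subsection{Surfaces with the same fields}

So far, all mixed surfaces we used were factors of $X$ or $Y$. We now pass through new ones, obtained by adding Brauer classes. This requires a lemma from linear algebra.

\begin{lem}\label{lem: connected}
Let $E$ be a finite-dimensional vector space over a field of characteristic $p$, and let $E_1,\ldots,E_r$ be $\GF_p$-subspaces of $E$. Any two linearly independent tuples in $E_1\times\dots\times E_r$ can be joined by a chain of linearly independent tuples in this product, in which consecutive tuples differ in one entry.
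\end{lem}
\begin{proof}
We use induction on $r$, the case $r\leqslant1$ being clear. Let $(u_i)$ and $(u_i')$ be the two tuples. Choose alternating $r$-linear forms $\Delta$ and $\Delta'$ on $E$ that do not vanish on $(u_i)$ and $(u'_i)$ respectively. Put $v_i=s_iu_i+t_iu_i'$ for $i\geqslant2$. Then
\[
\Delta(u_1,v_2,\ldots,v_r)\cdot\Delta'(u_1',v_2,\ldots,v_r)
\]
is a product of two non-zero polynomials, and it is homogeneous of degree 2 in each pair $(s_i,t_i)$. As $\PP^1(\GF_p)$ has at least three points, it is non-zero for some values $s_i,t_i\in\GF_p$. Fix such values. The induction hypothesis in $E/\langle u_1\rangle$ joins $(u_i)$ to $(u_1,v_2,\ldots,v_r)$. In $E/\langle u_1'\rangle$ it joins $(u'_i)$ to $(u_1',v_2,\ldots,v_r)$. These two tuples differ at most in the first entry.
\end{proof}

\begin{prop}\label{prop: same fields}
Let $Z$ and $W$ be reduced, with mixed factors $S_1,\ldots,S_m$ and $S_1',\ldots,S'_m$. Suppose that for every $i$ the surfaces $S_i$ and $S'_i$ have the same quadratic field $\KK_i$ and the same cubic field $\LL_i$. Then $Z\sim W$.
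\end{prop}
\begin{proof}
Choose the subfields $\LL_i\subset\FF$ so that isomorphic ones are equal. Consider $m$-tuples of mixed surfaces with fields $(\KK_i,\LL_i)$ and with Amitsur modules contained in $\A$. Call such a tuple \emph{independent} if the images in $\Ab$ of its $2m$ parts are non-zero and their sum is direct. An independent tuple can be completed to a reduced product by adding suitable parts of $W$ as primary factors. By Proposition~\ref{prop: neighbours}, the birational type of the completion depends only on the tuple. It is also the same for two independent tuples that differ in one entry. So it suffices to join $(S_i)$ to $(S_i')$ by a chain of such changes.

Fix a type $M$ that occurs among the parts of the $S_i$, with prime $p$ and projector $e$. Let $I$ be the set of those $i$ for which the $p$-part of $S_i$, equivalently that of $S'_i$, has type $M$. For $i\in I$, let $\gamma_i$ and $\gamma_i'$ be the Brauer classes of these parts.

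Since $M$ is simple, $D=eR_pe=\End_G(M)$ is a finite field. Let $\Ab_p$ be the $p$-primary component of $\Ab$, and let $E$ be the $D$-vector space $\Ab_pe$. By Proposition~\ref{prop: local}, it contains the images of all $\gamma_i$ and $\gamma'_i$. For non-zero $x\in E$, the module $xR$ is isomorphic to $\Sigma_M$, and $(xR)e=xD$. Hence non-zero elements of $E$ generate submodules whose sum is direct if and only if they are linearly independent over $D$.

Apply Lemma~\ref{lem: connected}, taking for $E_i$ the image of $\GF_p\gamma_i+\GF_p\gamma_i'$. Lift the resulting chain to these groups, entry by entry, starting from the $\gamma_i$. At the end, replace the lifts one at a time by the $\gamma_i'$; this does not change their images. By Theorem~\ref{thm: existence}, any element of $\GF_p\gamma_i+\GF_p\gamma'_i$, paired with the unchanged class at the other prime, comes from a sextic surface with fields $(\KK_i,\LL_i)$. Parts of other types lie in other isotypic components of $\Ab$. We therefore get a chain of independent tuples, along which all classes of type $M$ change from those of the $S_i$ to those of the $S_i'$.

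Do this for each type in turn. The $i$-th surface then has the same classes as $S_i'$, and in $m$ further steps we replace these surfaces by the $S_i'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
Take $W$ from Lemma~\ref{lem: reduce}. Among all reduced products $Z$ with $\dim Z\leqslant n$ and $X\sim Z[n]$, choose one that has the largest number of mixed factors in common with $W$. If $m(Z)\ne m(W)$, Proposition~\ref{prop: spare} gives $X\sim Y$ as before. So assume that $m(Z)=m(W)$.

By the choice of $Z$, Lemma~\ref{lem: insert} does not apply. By Remark~\ref{rem: stuck} and the equality of lengths, $\Ab_p(Z)=\Ab_p(W)$ for $p=2,3$. Comparing composition factors, we see that the mixed factors of $Z$ and $W$ have the same quadratic fields, counted with multiplicity, and likewise the same cubic fields. By assumption, one of these two lists is constant. Hence the lists of pairs of fields agree as well, and $Z\sim W$ by Proposition~\ref{prop: same fields}.
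\end{proof}

\subsection{The remaining case}

The last proof shows where our method stops. The two products may match the same quadratic fields with the same cubic fields in different ways. This already happens over $\mathbb Q$.

\begin{ex}\label{ex: open}
Let $\KK_1,\KK_2$ be distinct quadratic number fields, and let $\LL_1,\LL_2$ be distinct cyclic cubic fields. By Chebotarev's theorem, there is a prime $p_i$ that splits in $\KK_i$ and is inert in both cubic fields. There is also a prime $q_j$ that splits in $\LL_j$ and is inert in both quadratic fields. Let $\alpha_i\in\Br(\KK_i)$ have local invariants $1/3$ and $-1/3$ at the two places above $p_i$. Let $\beta_j\in\Br(\LL_j)$ have local invariant $1/2$ at two of the three places above $q_j$. All other invariants are zero.

These classes have trivial corestriction, and $\KK_i\LL_j$ splits both $\alpha_i$ and $\beta_j$. By Theorem~\ref{thm: existence}, there are four mixed surfaces $S_{ij}$ with classes $(\alpha_i,\beta_j)$. Theorem~\ref{thm: B} gives
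\[
S_{11}\times S_{22}\times\PP^2\sim S_{12}\times S_{21}\times\PP^2.
\]
We do not know whether the fourfolds $S_{11}\times S_{22}$ and $S_{12}\times S_{21}$ are birational.
\end{ex}

\end{document}
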